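\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\uu}{{\mathfrak u}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title[invariants and complete families]
{Invariants and complete families\\ of isolated hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can isolated hypersurface singularities be classified by invariants which depend holomorphically on the singularity? We show that this is always possible in two variables and that it fails in any larger number of variables. For every plane curve singularity, the moduli space of right equivalence classes in its $\mu$-homotopy class is an affine variety. For surface singularities the moduli space can contain a complete curve, and every projective variety injects into some moduli space of singularities. The examples also give a negative answer to a question of Eastwood and Isaev.
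\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{c1}

\noindent
The simple-elliptic singularities of one type are classified by a holomorphic function, the $j$-invariant. This paper asks how far such a classification can be extended.

A {\it singularity} is a holomorphic function germ $f:(\C^{n+1},0)\to(\C,0)$ with an isolated critical point at $0$. Its {\it $\mu$-homotopy class} is the set of singularities which can be reached from $f$ by deformations with constant Milnor number $\mu$. Hertling \cite{He1} proved that the right equivalence classes in one $\mu$-homotopy class form a complex space $M_\mu$. A holomorphic invariant is a holomorphic function on $M_\mu$. So the problem is whether these functions separate the points of $M_\mu$, and more ambitiously whether $M_\mu$ is an affine variety.

Several known cases suggest a positive answer. Homogeneous singularities have affine moduli spaces, because the group is reductive and the discriminant is an invariant \cite{MFK}\cite{EI}. Semiquasihomogeneous singularities with a fixed principal part are classified by the quotient of a vector space by a finite group \cite{GHP}. In two variables, Mattei \cite{Ma} determined the local moduli, and Genzmer and Paul \cite{GeP} found global normal forms in the topologically quasihomogeneous case. For quasihomogeneous polynomials the group need not be reductive. Here Bunnett \cite{Bu} obtained quasiprojective quotients, for Cartier degrees and under a condition on unipotent stabilizers.

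The answer depends on the number of variables.

\begin{theorem}\label{t1.1}
(a) For $n=1$, every $M_\mu$ is a normal affine variety. Within any $\mu$-homotopy class, right equivalence is decided by finitely many regular functions of a jet.

(b) For every $n\geq 2$, some $M_\mu$ contains a complete rational curve. So it is not Stein, and holomorphic functions do not separate its points.

(c) Every projective variety has an injective holomorphic map to some $M_\mu$.
\end{theorem}

Parts (b) and (c) come from one construction (theorem \ref{t3.1}). A point of a hyperelliptic curve of genus $g\geq2$ gives a quasihomogeneous surface singularity with $\mu=4g(g+1)$. The point may move over the whole curve, including the Weierstrass points, and the singularity never degenerates.

Part (a) takes most of the paper (theorem \ref{t4.1}). No assumption on the branches or on a Newton diagram is made. The main task is to divide by a unipotent group of coordinate changes. We let it act on truncated Puiseux roots. A computation on the polar curve shows that at each level of truncation all orbits have the same dimension. The quotient is then a tower of vector bundles.

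Eastwood and Isaev \cite{EI} attached rational invariants to the Milnor algebra of a quasihomogeneous singularity and asked whether they form a complete set. The family with $g=2$ shows that they do not (theorem \ref{t7.1}). We do not determine which $\mu$-homotopy classes with $n\geq2$ have affine moduli spaces.

Section \ref{c2} collects facts on moduli spaces and quotients. Section \ref{c3} constructs the complete families. Sections \ref{c4} and \ref{c5} prepare the case $n=1$, and section \ref{c6} finishes it. Section \ref{c7} treats the question from \cite{EI}.

\section{Review on moduli spaces and quotients}\label{c2}

\noindent
Let $\mm\subset\OO_{\C^{n+1},0}$ be the maximal ideal, $J_f$ the Jacobi ideal of $f$, and $\RR$ the group of coordinate changes. Fix a singularity $f_0$ and $k\geq\mu+1$. Let $\Sigma$ be the connected component through $j_kf_0$ of the set of jets in $\mm^2/\mm^{k+1}$ with Milnor number $\mu$. It is a quasiaffine variety, and we regard its points as polynomials of degree $\leq k$. The orbits of $j_k\RR$ in $\Sigma$ all have the same dimension, so they are closed. All spaces carry their reduced structures.

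\begin{theorem}\label{t2.1}
(a) \cite[theorem 13.15 and its proof]{He1}, see also \cite[section 7]{He2}. The quotient $M_\mu=\Sigma/j_k\RR$ is an analytic geometric quotient and does not depend on $k$. Let $S_\mu$ be the $\mu$-constant stratum in a semiuniversal unfolding of $f\in\Sigma$. Near $f$, the space $\Sigma$ is the product of $S_\mu$ and a manifold. Near $[f]$, the space $M_\mu$ is the quotient of $S_\mu$ by a finite group.

(b) \cite{Wa}\cite[II.2]{GLS} If $n=1$, then $S_\mu$ is smooth and the multiplicity is constant on it.

(c) \cite[theorem 2.1]{GHP} Let two singularities be quasihomogeneous of degree $1$ for the same weights in $(0,\frac12)$. If they are right equivalent, then they are equivalent by a graded automorphism of the polynomial ring.
\end{theorem}

\begin{remarks}\label{t2.2}
We will use three standard facts.

(i) A surjective morphism from an irreducible variety onto a normal variety, whose fibers are the orbits of an algebraic group, is a geometric quotient \cite[theorem 4.2]{PV}.

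(ii) A holomorphic map from a smooth variety to an affine variety is a morphism if its graph is constructible. This follows from Zariski's main theorem.

(iii) If $f\in\mm^2$ and $g$ are formal power series with $g-f\in\mm^lJ_f^2$, $l\geq1$, then $g=f\circ\varphi$ with $\varphi\equiv\id$ modulo $\mm^lJ_f$. This is Tougeron's implicit function theorem \cite{To}. Recall also that $\mm^\mu\subset J_f$.
\end{remarks}

\begin{definition}\label{t2.3}
Let a unipotent group $U$ act on a smooth variety $X$. An {\it affine slice} is a morphism $s:S\to X$ from a smooth affine variety, such that $s^{-1}$ of each orbit is a single point and $U\times S\to X$ is a submersion.
\end{definition}

The resulting map $X\to S$ is a morphism, since it becomes one after the smooth surjective base change $U\times S\to X$. The next lemma is a simple case of the method of Greuel and Pfister \cite{GP}.

\begin{lemma}\label{t2.4}
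Let $V$ be a vector space. Suppose that the action of $U$ on $X$ lifts to $X\times V$ and commutes there with the translations by $V$. Suppose that the orbit dimension is constant on $X$ and constant on $X\times V$. If $X$ has an affine slice, then so has $X\times V$.
\end{lemma}

\begin{proof}
Let $s:S\to X$ be an affine slice. The stabilizer of $s(t)$ is connected, and it acts on $\{s(t)\}\times V$ by the translations in a subspace $V_t$. The Lie algebras of the stabilizers form a vector bundle on $S$. Its map to $V$ has constant rank, namely the difference of the two orbit dimensions. So the $V_t$ form a subbundle of $S\times V$. As $S$ is affine, there is a complementary subbundle $S'$. Its total space, with the map $(t,v)\mapsto(s(t),v)$, is an affine slice.
\end{proof}

\section{Complete families}\label{c3}

\noindent
Fix $g\geq2$ and a squarefree form $h$ of degree $2g+2$ in $x=(x_0,x_1)$. Let $C\subset\P(1,1,g+1)$ be the hyperelliptic curve $w^2=h(x)$. Its automorphisms are the maps
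\begin{equation}\label{3.1}
(x:w)\mapsto(Ax:\beta^{-1}w),\qquad A\in GL_2,\quad \beta^2\,h\circ A=h,
\end{equation}
and $C/\Aut(C)\cong\P^1$.

Consider triples $(\ell,b,c)$ of binary forms of degrees $1$, $g+1$, $2g+1$ with
$$b^2-\ell c=h.$$
They are familiar from the description of divisors on $C$ by Jacobi and Mumford \cite{Mu}. A triple determines the point $p=(a:b(a))\in C$, where $a\neq0$ and $\ell(a)=0$. Every $p=(a:w)$ arises, as any $\ell\neq0$ and $b$ with $\ell(a)=0$ and $b(a)=w$ satisfy $\ell\mid b^2-h$. Put
\begin{equation}\label{3.2}
f_p(x,y):=\ell y^2+2by+c=\frac{(\ell y+b)^2-h}{\ell}.
\end{equation}
This polynomial has degree $2g+1$ for the weights $(1,1,g)$.

\begin{theorem}\label{t3.1}
(a) Each $f_p$ is a singularity with $\mu=4g(g+1)$. Its right equivalence class depends only on $p$, and the map $C\to M_\mu$, $p\mapsto[f_p]$, is holomorphic.

(b) The fibers of this map are the orbits of $\Aut(C)$.

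(c) Suppose that $h$ is not of the form $\ell\cdot(l_1^{2g+1}+l_2^{2g+1})$ with linear forms $\ell,l_1,l_2$. Then for each $s\geq1$ the sums $f_{p_1}\oplus\dots\oplus f_{p_s}$ in disjoint sets of variables give an injective holomorphic map
$$\P^s\cong{\rm Sym}^s(C/\Aut(C))\longrightarrow M_{\mu^s}.$$
\end{theorem}

\begin{proof}
(a) At a critical point, $f_p=0$ by the Euler relation, and $\partial_yf_p=2(\ell y+b)=0$. Differentiating $\ell f_p=(\ell y+b)^2-h$ gives $dh=0$ there. As $h$ is squarefree, $x=0$. At $x=0$ we have $df_p=y^2\,d\ell$, so $y=0$. The weights give $\mu=(2g)^2\cdot\frac{g+1}{g}$.

Two triples with the same point $p$ differ by changes $b\mapsto b+\ell q$ and $\ell\mapsto\lambda\ell$. These replace $f_p$ by $f_p(x,y+q)$ and by $\lambda^{-1}f_p(x,\lambda y)$. Both are right equivalent to $f_p$, because $f_p$ is quasihomogeneous. Locally on $C$ the triple can be chosen holomorphically in $p$. As $C$ is connected, all $f_p$ lie in one $\mu$-homotopy class.

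(b) A graded automorphism has the form $\varphi(x,y)=(Ax,\beta y+q(x))$. The coefficients of $f_p\circ\varphi=\ell'y^2+2b'y+c'$ satisfy
$$\ell'=\beta^2\,\ell\circ A,\qquad b'\equiv\beta\, b\circ A \mod \ell',\qquad b'^2-\ell'c'=\beta^2\,h\circ A.$$
So $f_p\circ\varphi$ is one of the polynomials $f_{p'}$ if and only if $(A,\beta)$ defines an automorphism \eqref{3.1} which maps $p'$ to $p$. Now apply theorem \ref{t2.1} (c).

(c) By (a) and (b) the map is well defined and holomorphic. Suppose that $F=\bigoplus f_{p_i}$ and $F'=\bigoplus f_{p_i'}$ are right equivalent. By theorem \ref{t2.1} (c),
$$F'(x,y)=F(Ax,By+q(x)),\qquad x=(x^{(1)},\dots,x^{(s)})\in\C^{2s},\quad y\in\C^s.$$
Compare the parts which are quadratic in $y$. The forms $\ell_i(x^{(i)})$ are linearly independent, and so are the $\ell'_i(x^{(i)})$. Hence the squares $(By)_i^2$ span the same space as the $y_i^2$, and $B$ is a monomial matrix. After renumbering the $p_i$, it is diagonal, and $\ell_i'$ is proportional to $\ell_i\circ A$.

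For generic $x$, the only critical value of $y\mapsto F(x,y)$ is $-R(x)$, where
$$R=\sum_i r_i(x^{(i)}),\qquad r_i=h/\ell_i.$$
Therefore $R'=R\circ A$. Let $\pi$ be the conjugate $A^{-1}\pi_iA$ of the projection $\pi_i$ onto one of the $s$ coordinate blocks. The third derivative $T$ of $R'$ then satisfies $T(\pi u,v,v')=T(u,\pi v,v')$.

Take $v,v'$ in block $j$ and $u$ in another block. The right hand side vanishes. So the derivative of $r_j'$ along the $j$-th component of $\pi u$ has zero Hessian. It is homogeneous of degree $2g$, so it vanishes. Since $r_j'$ is not a power of a linear form, the $j$-th component of $\pi u$ is $0$. Thus $\pi$ is block diagonal.

If $\pi$ had rank $1$ on block $j$, then $r_j'$ would be a sum of two powers of linear forms. This is excluded. So $\pi$ is the projection onto a block, and $A$ permutes the blocks. Since $\ell_i'$ is proportional to $\ell_i\circ A$, it preserves each block. The terms linear in $y_i$ now show that $q_i$ depends only on $x^{(i)}$. Hence $f_{p_i}$ and $f_{p_i'}$ are right equivalent for all $i$, and (b) applies.
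\end{proof}

Part (b) proves theorem \ref{t1.1} (b) for $n=2$. For $n>2$ one adds squares of new variables, which preserves inequivalence by the splitting lemma. The forms $h$ excluded in (c) depend on at most $5<2g+3$ parameters, so (c) applies to a general $h$. This proves theorem \ref{t1.1} (c).

\section{Curve singularities and their Puiseux roots}\label{c4}

\noindent
In sections \ref{c4}--\ref{c6} we have $n=1$, and the coordinates are $x,y$. By theorem \ref{t2.1}, $\Sigma$ is smooth and irreducible, $M_\mu$ is normal and irreducible, and all $f\in\Sigma$ have the same multiplicity $m$. Put $N:=m!$ and choose $k\geq2\mu+mN(\mu+m-1)$. The following precise form of theorem \ref{t1.1} (a) will be proved in section \ref{c6}.

\begin{theorem}\label{t4.1}
The action of $j_k\RR$ on $\Sigma$ has an algebraic geometric quotient. It is a normal affine variety, and its underlying complex space is $M_\mu$.
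\end{theorem}

Let $\Sigma^0\subset\Sigma$ be the open set where the coefficient of $y^m$ is nonzero. With $x=\tau^N$, any $f\in\Sigma^0$ factors as
\begin{equation}\label{4.1}
f=u(x,y)\prod_{i=1}^m(y-y_i(\tau)),\qquad u(0)\neq0,\quad \ord y_i\geq N.
\end{equation}
Here $\ord$ is the order in $\tau$. Put $e_{ij}:=\ord(y_i-y_j)$. Define a permutation $\sigma$ by $y_{\sigma(i)}(\tau)=y_i(\zeta\tau)$, where $\zeta$ is a fixed primitive $N$-th root of unity. We call $(e,\sigma)$ the {\it type} of the factorization.

The discriminant of the product in \eqref{4.1} has order $\mu+m-1$ in $x$, by Teissier's formula for the intersection number of $f$ and $f_y$. That is,
\begin{equation}\label{4.2}
\sum_{i\neq j}e_{ij}=N(\mu+m-1).
\end{equation}
So over a small ball in $\Sigma^0$ the discriminant is a power of $x$ times a unit. By Jung's argument, the roots $y_i$ and the unit $u$ depend holomorphically on $f$ in this ball. The $e_{ij}$ are upper semicontinuous with constant sum, hence locally constant. As $\Sigma^0$ is connected, the type is constant up to renumbering the roots. We fix one numbering, and we let $\Gamma\subset S_m$ be the group of renumberings which preserve $(e,\sigma)$.

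Put $P:=\min e_{ij}\geq N$, and give weights
$$\wt\tau=1,\qquad\wt x=N,\qquad\wt y=P.$$
The weight of a power series is the least weight of its monomials. Let $\widehat U$ be the group of formal coordinate changes $(x+a,y+b)$ with $\wt a>N$ and $\wt b>P$. Its image $U\subset j_k\RR$ is unipotent. We distinguish two cases.

If $P=N$, there are at least two tangent lines. Put $\Sigma^*:=\Sigma$ and $L:=GL_2$.

If $P>N$, there is one tangent line. Let $L$ be the diagonal torus in $GL_2$. Let $\Sigma^*\subset\Sigma^0$ be the set of $f$ with $\wt f\geq mP$ in which the monomial $x^{P/N}y^{m-1}$ does not occur. In terms of the roots this means
\begin{equation}\label{4.3}
\ord y_i\geq P\ \text{ for all }i,\qquad \ord\sum_iy_i>P.
\end{equation}

\begin{lemma}\label{t4.2}
(a) If $P>N$, there is a morphism $\Sigma^0\to\Sigma^*$ which preserves right equivalence classes and is the identity on $\Sigma^*$.

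(b) $\Sigma^*$ is smooth and irreducible. Each $j_k\RR$-orbit in $\Sigma$ meets $\Sigma^*$ in exactly one orbit of $L\ltimes U$.
\end{lemma}

\begin{proof}
(a) Let $a(x)$ be the part of weight $\leq P$ of $\frac1m\sum y_i$. By Weierstrass division its coefficients are regular functions on $\Sigma^0$. Map $f$ to the $k$-jet of $f(x,y+a(x))$.

(b) We may assume $P>N$. A retract of a smooth irreducible variety is smooth and irreducible. Each orbit meets $\Sigma^0$, hence $\Sigma^*$, and $L\ltimes U$ preserves $\Sigma^*$.

Let $f$ and $j_k(f\circ\varphi)$ both lie in $\Sigma^*$, where $\varphi=(\varphi_1,\varphi_2)$. Suppose $\wt\varphi_2<P$. Then the initial form of $\varphi_2$ is a multiple of some $x^s$ with $sN<P$. The monomial $y^m$ of $f$ pulls back to weight $msN<mP$, and all other monomials of $f$ pull back to higher weight. As $ms\leq k$, this is a contradiction.

So $\varphi$ preserves the weight filtration. Its graded part is $(\alpha x,\beta y+\beta'x^{P/N})$. The condition on $x^{P/N}y^{m-1}$ forces $\beta'=0$.
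\end{proof}

Next we lift the action to the roots. Put $D:=\C[[\tau]]$ and
$$\Lambda:=\{\delta\in(\tau^PD)^m\ |\ \ord(\delta_i-\delta_j)\geq e_{ij}\text{ for all }i\neq j\}.$$
Let $\gamma$ act on $D[[y]]$ by $\tau\mapsto\zeta\tau$, and on $\Lambda$ by $(\gamma\delta)_i(\tau)=\delta_{\sigma^{-1}(i)}(\zeta\tau)$. Then $\gamma^N=\id$. For $r\geq0$ put
$$W^r:=\{v\in D[[y]]\ |\ \wt v\geq r\}\oplus\tau^r\Lambda.$$
Let $X\subset(W^0)^\gamma$ be the set of $(u,(y_i))$ with $u(0)\neq0$ and $\ord(y_i-y_j)=e_{ij}$, and with \eqref{4.3} if $P>N$. For $r\geq1$ let $X_r$ be its image in $(W^0/W^r)^\gamma$.

All conditions on $X$ can be read off in $X_1$. So $X_1$ is the complement of finitely many hyperplanes in a vector space, and
$$X_{r+1}\cong X_r\times V_r,\qquad V_r:=(W^r/W^{r+1})^\gamma.$$
Formula \eqref{4.1} defines the {\it product map} $X\to\C[[x,y]]$.

\begin{lemma}\label{t4.3}
The group $\widehat U$ acts algebraically on each $X_r$ through a unipotent quotient, and trivially on $X_1$. The actions are compatible with the projections and with the product map. On $X_{r+1}$ the action commutes with the translations by $V_r$.
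\end{lemma}

\begin{proof}
Let $\xi=a\partial_x+b\partial_y$ with $\wt a\geq N+s$ and $\wt b\geq P+s$, where $s\geq1$. Write $y_i'=dy_i/dx$ and $[b]_i=(b(x,y)-b(x,y_i))/(y-y_i)$. A variation $(\dot u,(\dot y_i))$ changes $f$ by
$$\dot f/f=\dot u/u-\sum_i\dot y_i/(y-y_i).$$
Taking residues, one sees that $\dot f=\xi f$ has the unique solution
\begin{equation}\label{4.4}
\dot y_i=a(x,y_i)\,y_i'-b(x,y_i),\qquad
\dot u=\xi u+u\sum_i\bigl([b]_i-[a]_i\,y_i'\bigr).
\end{equation}

The module $A:=\tau^{-P}\Lambda$ is a $D$-subalgebra of $D^m$, stable under $\theta:=\tau\frac{d}{d\tau}$. Write $(y_i)=\tau^Pz$ with $z\in A$. The first equation becomes
$$\dot z=\tau^s\bigl(\alpha(z)\cdot(Pz+\theta z)-\beta(z)\bigr),\qquad \alpha,\beta\in\C[z][[\tau]].$$
So $\dot z\in\tau^sA$, and a change of $z$ by $\tau^rA$ changes $\dot z$ by $\tau^{r+s}A$. Counting weights gives the corresponding statements for $\dot u$. Thus the vector field \eqref{4.4} has values in $W^s$, and a change of the point by $W^r$ changes its value by $W^{r+s}$.

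Hence it descends to each $X_r$, where it is polynomial and strictly triangular. It vanishes there if $s\geq r$. On $X_{r+1}$ it is invariant under $V_r$. By uniqueness the lift respects Lie brackets. A finite dimensional Lie algebra of strictly triangular vector fields integrates to an algebraic action of a unipotent group. Each jet of the product map factors through some $X_r$ and relates the vector fields, so it is equivariant.
\end{proof}

\section{An order in the algebra of the polar curve}\label{c5}

\noindent
Here we fix a point of $X$ with constant $u$. Then $f$ is a polynomial of degree $m$ in $y$.

A {\it cluster} is a set $I\subset\{1,\dots,m\}$ with $|I|\geq2$ of the form $\{j\,|\,e_{ij}\geq d\}$ for some $i$ and $d$, where $e_{ii}=\infty$. Put $e(I):=\min_{i,j\in I}e_{ij}$. The relation $e_{ij}>e(I)$ divides $I$ into $n_I+1\geq2$ classes. Two clusters are nested or disjoint, and $\sum_In_I=m-1$. The smallest cluster containing $I$ and $J$ is called $I\vee J$.

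For each $I$ choose $i_I\in I$, and use the coordinate $w=(y-y_{i_I})/\tau^{e(I)}$. For $j\in I$ let $\bar w_j\in\C$ be the constant term of $w(y_j)$. These numbers take $n_I+1$ values. Modulo $\tau$,
$$\tau^{e(I)}f_y/f\equiv\sum_{j\in I}\frac1{w-\bar w_j}.$$
The numerator of the right hand side has degree $n_I$ and does not vanish at any $\bar w_j$. By Hensel's lemma it lifts, up to a constant, to a monic factor $p_I\in D[w]$ of $f_y$.

Each root $a$ of $p_I$, regarded as a value of $y$, satisfies
\begin{equation}\label{5.1}
\ord(a-y_j)=\min(e(I),e_{i_Ij})\qquad\text{for all }j.
\end{equation}
So different clusters give different roots, and together they give all $m-1$ roots of $f_y$. This is the lemma of Kuo and Lu \cite{KL}. It shows that
$$B:=\prod_IB_I,\qquad B_I:=D[w]/(p_I),$$
is an order in $\C((\tau))[y]/(f_y)$. We have $y\in\tau^PB$. In $B_I$ the element $y-y_j$ is a unit times the power of $\tau$ given by \eqref{5.1}.

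\begin{lemma}\label{t5.1}
(a) The map $\delta\mapsto\sum_j\delta_j/(y-y_j)$ sends $\Lambda$ onto $B$. Its kernel is $\tau^PD\cdot(1,\dots,1)$.

(b) $xf_x/f$ is a unit of $B$.

(c) Let $D'$ be the valuation ring of a splitting field of $f_y$. The roots $a_0,\dots,a_{m-2}$ of $f_y$ can be ordered so that the elements
$$\tau^{-\kappa_j}g_j,\qquad g_j:=\prod_{l<j}(y-a_l),\qquad 0\leq j\leq m-2,$$
form a basis of $B\otimes_DD'$. Here the integers $\kappa_j$ depend only on $(e_{ij})$.
\end{lemma}

\begin{proof}
(a) Since $\sum_j1/(y-y_j)=f_y/f$ maps to $0$, we may replace $\delta_j$ by $\delta_j-\delta_{i_I}$ when computing in $B_I$. Then each summand lies in $B_I$. So we have a map $\Lambda/\tau^PD(1,\dots,1)\to B$ of free modules of rank $m-1$. It suffices to show that it is injective modulo $\tau$.

If $\delta$ is nonzero modulo $\tau$ in the source, then $\ord(\delta_i-\delta_j)=e_{ij}$ for some $i\neq j$. Choose such a pair with minimal $e_{ij}$, and let $I$ be the smallest cluster containing it. By minimality, the summands with index outside $I$ vanish in $B_I/\tau$. The others give $\sum_{j\in I}d_j/(w-\bar w_j)$. The constants $d_j$ depend only on $\bar w_j$ and are not all equal. So this sum is not proportional to $\sum_{j\in I}1/(w-\bar w_j)$. Its numerator has degree $\leq n_I$, so it is not divisible by $p_I$ modulo $\tau$.

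(b) We have $Nxf_x/f=-\sum_j\theta(y_j-y_{i_I})/(y-y_j)$ in $B_I$. Modulo $\tau$, an index $j\notin I$ contributes $e_{i_Ij}$. The indices in $I$ contribute
$$-e(I)\sum_{j\in I}\frac{\bar w_j}{w-\bar w_j}
=e(I)|I|-e(I)\,w\sum_{j\in I}\frac{1}{w-\bar w_j}=e(I)|I|.$$
The total is a positive integer.

(c) We use a greedy ordering, as in Bhargava's $P$-orderings \cite{Bh}. Choose clusters $I_0,\dots,I_{m-2}$ successively. Call $I$ {\it exhausted} at step $j$ if it occurs $n_I$ times among $I_0,\dots,I_{j-1}$. Let $I_j$ minimize
$$\kappa_j(I):=\sum_{l<j}e(I_l\vee I)$$
among the clusters which are not exhausted, and put $\kappa_j:=\kappa_j(I_j)$. This uses only $(e_{ij})$. Order the roots, with multiplicities, so that $a_l$ is a root of $p_{I_l}$.

If $I_l\neq I$, then by \eqref{5.1} the element $y-a_l$ of $B_I\otimes D'$ is a unit times $\tau^{e(I_l\vee I)}$. If $I_l=I$, it equals $\tau^{e(I)}(w-w(a_l))$. So in $B_I\otimes D'$,
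$$g_j=\text{unit}\cdot\tau^{\kappa_j(I)}\cdot q_{j,I},\qquad
q_{j,I}:=\prod_{l<j,\ I_l=I}(w-w(a_l)).$$
Here $q_{j,I}=0$ if $I$ is exhausted. Hence $\tau^{-\kappa_j}g_j$ lies in the ideal $B^j:=\prod_Iq_{j,I}(B_I\otimes D')$. It generates $B^j/B^{j+1}$, which is free of rank $1$. Finally, $B^0=B\otimes D'$ and $B^{m-1}=0$.
\end{proof}

\section{Proof of theorem \ref{t4.1}}\label{c6}

\begin{lemma}\label{t6.1}
For each $r\geq1$, all $\widehat U$-orbits in $X_r$ have the same dimension.
\end{lemma}

\begin{proof}
For $b=\tau^ly^{j+1}$, the initial form of $\sum_i[b]_i$ is $m\tau^ly^j$ plus terms of lower degree in $y$. By successive approximation, for each $s\geq1$,
\begin{equation}\label{6.1}
b\mapsto\sum_i[b]_i\quad\text{maps }\{\wt b\geq P+s\}\text{ onto }\{\wt v\geq s\}.
\end{equation}
This holds in $D[[y]]$ and in $\C[[x,y]]$. By \eqref{4.4}, the flows of fields $b\partial_y$ can therefore remove the terms of positive weight from $u$, one weight after another. So each orbit meets the connected subvariety $X_r^c\subset X_r$ where $u$ is constant.

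Let $\uu$ be the module of all $a\partial_x+b\partial_y$ with $a,b\in D[[y]]$, $\wt a>N$ and $\wt b>P$. Then $\uu^\gamma$ is the Lie algebra of $\widehat U$. At a point of $X$ with constant $u$, the formulas \eqref{4.4} define a $\gamma$-equivariant linear map $\lambda:\uu\to W^1$. The orbit dimension is the rank of the $\gamma$-invariant part of $\uu\to W^1/W^r$. The rank on each eigenspace of $\gamma$ is lower semicontinuous on $X_r^c$. So it suffices to show that the total rank is constant.

Define
$$\rho:W^1\to B,\qquad\rho(\dot u,(\dot y_i)):=\dot u/u-\sum_i\dot y_i/(y-y_i).$$
By lemma \ref{t5.1} (a) and $y\in\tau^PB$, we have $\rho(W^s)=\tau^sB$ for $s\geq1$. Since $f_y$ vanishes in $B$,
$$\rho\lambda(a\partial_x+b\partial_y)=\frac ax\cdot\frac{xf_x}{f}.$$
Moreover $\ker\rho\subset\lambda(\uu)$. Indeed, by \eqref{6.1} we can subtract some $\lambda(b\partial_y)$ from an element of $\ker\rho$ to make $\dot u=0$. By lemma \ref{t5.1} (a), what remains is $\lambda(b\partial_y)$ with $b\in\tau^{P+1}D$.

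Dividing by the unit in lemma \ref{t5.1} (b), we obtain
$$W^1/(W^r+\lambda(\uu))\cong\tau B/(\tau^rB+E),$$
where $E\subset\tau B$ is the image of $\{a/x\,|\,\wt a>N\}$.

The module $E$ is spanned by the elements $\tau^{t_j-N}y^j$, $j\geq0$, with $t_j:=\max(0,N+1-jP)$. All roots $a_l$ have order $\geq P$. So over $D'$ we may replace $y^j$ by $g_j$ for $j\leq m-2$, and by $y^{j-m+1}f_y=0$ for $j\geq m-1$. Lemma \ref{t5.1} (c) now gives
$$\dim\tau B/(\tau^rB+E)=\sum_{j=0}^{m-2}\bigl(\min(r,\,t_j+\kappa_j-N)-1\bigr).$$
This depends only on $(e_{ij})$.
\end{proof}

\begin{lemma}\label{t6.2}
The action of $U$ on $\Sigma':=\Sigma^*\cap\Sigma^0$ has a normal affine geometric quotient.
\end{lemma}

\begin{proof}
Choose $r$ so large that the $k$-jet of the product map factors through $X_r$. By \eqref{4.2}, all products have Milnor number $\mu$. As $X_r$ is connected, we get an equivariant surjective morphism $X_r\to\Sigma'$.

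The variety $X_1$ is an affine slice for itself. By lemmas \ref{t2.4}, \ref{t4.3} and \ref{t6.1} and induction, $X_r$ has an affine slice $S$. The group $\Gamma$ commutes with $\widehat U$, so it acts on $S$. The variety $S/\Gamma$ is normal and affine.

Suppose that two points of $X$ have products $f$ and $g$ with the same $k$-jet. Since $k\geq2\mu+P$, remark \ref{t2.2} (iii) gives $g=f\circ\varphi$ with $\varphi\in\widehat U$. The factorization \eqref{4.1} of $g$ of type $(e,\sigma)$ is unique up to $\Gamma$. So the two points have the same image in $S/\Gamma$.

Hence $X_r\to S/\Gamma$ induces a surjective map $\Sigma'\to S/\Gamma$ whose fibers are the $U$-orbits. Its graph is the image of $X_r$, so it is constructible. The map is holomorphic, because the factorization \eqref{4.1} is locally holomorphic in $f$. Remarks \ref{t2.2} (ii) and (i) finish the proof.
\end{proof}

\noindent
{\bf Proof of theorem \ref{t4.1}:}
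We first show that there is a normal affine geometric quotient $Q=\Sigma^*/U$. If $P>N$, then $\Sigma'=\Sigma^*$, and this is lemma \ref{t6.2}.

Let $P=N$. The tangent cone of any $f\in\Sigma$ is $f_m=\prod_{i=1}^dl_i^{\nu_i}$, with $d\geq2$ pairwise independent linear forms $l_i$ and fixed exponents $\nu_i$. The variety of such tuples $(l_i)$ is affine. Rescalings with $\prod t_i^{\nu_i}=1$ and permutations which preserve the exponents form a reductive group acting freely on it. Let $Z$ be the quotient. It is affine, and its points are the possible forms $f_m$. The map $\Sigma\to Z$ is $U$-invariant, and it is a morphism by remark \ref{t2.2} (ii).

The affine open sets $Z_v:=\{f_m(v)\neq0\}$, $v\in\C^2-\{0\}$, cover $Z$. Their preimages in $\Sigma$ are $GL_2$-translates of $\Sigma'$, and $GL_2$ normalizes $U$. By lemma \ref{t6.2} the preimages have normal affine geometric quotients. These glue to a geometric quotient $Q$ with an affine morphism to $Z$. So $Q$ is affine.

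In both cases the reductive group $L$ acts on $Q$. The orbits of $L\ltimes U$ in $\Sigma^*$ are closed by lemma \ref{t4.2} (b). So the $L$-orbits in $Q$ are closed, and $Q/L$ is a normal affine geometric quotient.

By lemma \ref{t4.2} (b) there is a surjective map $\Sigma\to Q/L$ whose fibers are the $j_k\RR$-orbits. It is a morphism. For $P>N$ this follows from lemma \ref{t4.2} (a), as the $GL_2$-translates of $\Sigma^0$ cover $\Sigma$. By remark \ref{t2.2} (i) it is a geometric quotient.

By theorem \ref{t2.1} (a) it induces a holomorphic bijection $M_\mu\to Q/L$. Both spaces are normal and irreducible, so this map is biholomorphic. \hfill$\Box$

\section{Example: Genus two and the invariants of the Milnor algebra}\label{c7}

\noindent
We recall the construction in \cite[section 2]{EI}. Let $f$ be a quasihomogeneous singularity with $\mu>2$. Let $\nn$ be the maximal ideal of its Milnor algebra, $\nn^\nu$ the socle, and $\omega$ the graded projection onto the socle. For $2\leq s\leq\nu$, the formula $P_s(v):=\omega(v^s)/s!$ defines a form of degree $s$ on $\nn/\nn^{\nu+2-s}$.

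An {\it absolute invariant} of forms is a quotient $I/I'$ of two $SL$-invariants of equal degree. It is defined where $I'\neq0$. The values of the absolute invariants at the forms $P_s$ are biholomorphic invariants of the germ $\{f=0\}$. Eastwood and Isaev asked whether they determine this germ. As they are only rational functions, theorem \ref{t3.1} alone does not decide this.

\begin{theorem}\label{t7.1}
Let $g=2$ in section \ref{c3}. The germs $\{f_p=0\}$, $p\in C/\Aut(C)$, are pairwise not biholomorphic. But no nonconstant absolute invariant is defined at any of their forms $P_s$. So the invariants of \cite{EI} are not complete for quasihomogeneous singularities.
\end{theorem}

\begin{proof}
For quasihomogeneous singularities, biholomorphic equivalence of the zero sets implies right equivalence \cite[I.2]{GLS}. So theorem \ref{t3.1} (b) gives the first statement.

Quadratic forms have only constant absolute invariants. Let $s\geq3$, and put $j=\nu+2-s$. The weights are $(1,1,2)$ and the degree is $5$. So the graded pieces of $\nn$ in degrees $1,\dots,7$ have dimensions $2,4,5,5,4,2,1$.

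Let $\alpha_j$ be the mean of the weights of $\C^*$ on $\nn/\nn^j$. The action of $t\in\C^*$ multiplies $P_s$ by $t^7$. An invariant $I$ of degree $d>0$ therefore satisfies $t^{7d}I(P_s)=t^{ds\alpha_j}I(P_s)$. Thus $I(P_s)=0$ unless $\alpha_j=7/s$.

Choose coordinates $\ell,z,y$. The quadratic parts of the partial derivatives of $f_p$ span $\langle\ell y,y^2\rangle$. This gives $\alpha_2=4/3$ and $\alpha_3=13/7$. The space $\nn/\nn^4$ contains the whole pieces of degree $\leq3$, and the rest is spanned by $z^2y$. So $\alpha_4$ is $25/11$ or $29/12$. For $j\geq5$, the space $\nn/\nn^j$ contains the whole pieces of degree $\leq4$, so $\alpha_j\geq45/16>7/3$. None of these values is $7/s$ with an integer $s\geq3$.
\end{proof}

\end{document}
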